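# Accuracy of the hyperbolic Snell's law for solitary waves in media with step-like inhomogeneities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a kink that meets a step in the coupling constant, either in space (a junction) or in time (a quench). Neglecting radiation gives the hyperbolic Snell's law for its final velocity. We keep the radiation and prove two-sided bounds that hold for a general potential and for infinite time. For a quench, and for a junction leading into a lighter medium, the bounds are explicit and non-perturbative. For a junction of either sign we prove that the error of the law is at most quadratic in the refraction, uniformly from slow to ultrarelativistic kinks, and that this order is optimal. The first radiative correction never vanishes and has a model-independent limit at high velocity. At large contrast the predicted critical velocity is too low.

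---

A solitary wave is an extended object that moves like a particle. In integrable equations this behavior is enforced by infinitely many conservation laws. For kinks it has a simpler origin: the field connects two different vacua, and the energy needed to do so is bounded from below [1]. Kinks are therefore stable in a uniform medium, whether or not the model is integrable [2,3].

The particle picture is less secure when the medium changes abruptly, because the kink then radiates. Weak steps in the sine-Gordon model were treated by formal perturbation theory [4,5], and an energy balance was used for interfaces in Josephson junctions [6]. Lizunova and Gamayun [7] considered steps of any size. Assuming that the kink keeps all the energy or all the momentum, they obtained a model-independent final velocity, the hyperbolic Snell's law. They tested it numerically in the sine-Gordon and $\varphi^4$ models and derived it exactly for the sine-Gordon quench.

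Rigorous refraction theorems exist for Schrödinger and Korteweg–de Vries solitons in slowly varying media [8]. The theorems of Refs. [3,9] on the limiting velocity of a kink concern small perturbations in a uniform medium, and their hypotheses exclude both the sine-Gordon and the $\varphi^4$ model. We know of no rigorous bound on the error of the law for a junction.

Here we obtain such bounds from the field equation, with no assumption about radiation, integrability or internal modes. Proofs not given in the main text are in the Supplemental Material.

*Model.* The field obeys
$$\varphi_{tt}-\varphi_{xx}+\Theta\,U'(\varphi)=0. \tag{1}$$
For a junction $\Theta=\zeta_1\theta(-x)+\zeta_2\theta(x)$, and for a quench $\Theta=\zeta_1\theta(-t)+\zeta_2\theta(t)$. Here $\theta$ is the step function, $\zeta_{1,2}>0$, and $r=\zeta_2/\zeta_1\neq1$ is the contrast.

The potential $U\ge0$ is smooth, its zeros are non-degenerate, and $\int\sqrt U\,d\varphi$ diverges at both ends. Let $\varphi_-<\varphi_+$ be consecutive zeros. The kink joining them satisfies $F'=\sqrt{2U(F)}$, has mass $M=\int F'^2dx$, and is centered by $\int xF'^2dx=0$.

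For $0<v_{in}<1$ we rescale $t$ and $x$ so that
$$\zeta_1=1-v_{in}^2,\qquad \delta\equiv\zeta_2-\zeta_1=(r-1)(1-v_{in}^2). \tag{2}$$
The incoming wave is then $F(x-v_{in}t)$. For the junction it starts at $x_0=v_{in}t_0<0$. The limit $x_0\to-\infty$ is taken last, and terms that vanish in it are omitted. The energy $E$ and the momentum $P$ are the integrals of
$$e=\tfrac12\varphi_t^2+\tfrac12\varphi_x^2+\Theta U,\qquad p=-\varphi_t\varphi_x .$$

The center $X(t)$ of the wave is a point that divides the energy in half. A *final velocity* $v_f$ is any limit point of $X(t)/t$ as $t\to\infty$, and our bounds hold for all of them. We write $\alpha=\operatorname{artanh}v$ for rapidities.

**Lemma 1.** *Let $m=\sqrt{\zeta_2}\,M$, and suppose that $P(t)\to P_\infty$ with $E^2-P_\infty^2<2m^2$. Suppose also that, for each fixed $\ell$, at late times $\Theta\ge\zeta_2$ within distance $\ell$ of all points where $\varphi=F(0)$. Then $X(t)$ stays within a bounded distance of such a point, and*
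$$\frac{m}{E-P_\infty}\le e^{\alpha_f}\le\frac{E+P_\infty}{m}. \tag{3}$$

*Junction.* The prediction of Ref. [7] is $v_f=v_S$, where
$$v_S^2=1-r(1-v_{in}^2)=v_{in}^2-\delta . \tag{4}$$
The energy $E=M$ is conserved, while
$$\dot P=-\delta\,U_0(t),\qquad U_0(t)=U(\varphi(t,0)). \tag{5}$$
Thus $P$ is monotone and has a limit. Since $|P|\le E$, we also have $\int U_0\,dt\le2E/|\delta|$, an estimate of Morawetz type [10].

The energy bound makes $\varphi(t,0)$ bounded and uniformly continuous, so it tends to a zero of $U$. In this sense a junction never traps the wave. We call the wave *transmitted* if this limit is at most $\varphi_-$.

Define the momentum deficit $d=v_S-P_\infty/E$. When Lemma 1 applies, it gives
$$\frac{d}{1+v_S}\le\alpha_S-\alpha_f\le\frac{d}{1-v_S}. \tag{6}$$
Its condition $E^2-P_\infty^2<2m^2$ holds whenever $0\le d\le1-v_S$. The task is therefore to estimate $d$.

**Theorem 1.** *For every $r<1$ and every $v_{in}$, the wave is transmitted and*
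$$0\le d\le\frac{(v_S-v_{in})(1-v_{in})}{1+v_S}. \tag{7}$$
*If $v_S-v_{in}\le r(1+v_{in})$, then Eq. (6) holds.*

The last condition is satisfied at all velocities when $r\ge0.62$, and at high enough velocity for any $r$. For example, $r=1/2$ and $v_{in}=0.9$ give $0.945<v_f<0.952$ in every model.

A denser medium is harder to treat, because radiation left near the junction can drain momentum for an infinite time. The next theorem covers both signs of the step.

**Theorem 2.** *Fix $r_0>1$. There are $c_0,C>0$, depending only on $U$ and $r_0$, with the following property. If $r_0^{-1}\le r\le r_0$, $v_S>0$ and $|\delta|\le c_0\min(v_{in},v_S)$, then the wave is transmitted, $0\le d\le C\delta^2/v_S$, Eq. (6) holds, and*
$$0\le v_S^2-v_f^2\le C\,(v_S^2-v_{in}^2)^2 . \tag{8}$$

The step need not be weak, since by Eq. (2) any fixed contrast is allowed at high velocity.

To state the first correction, let $\mathcal H=-\partial_y^2+U''(F(y))$. Let $\int d\nu$ denote the sum and integral over its normalized modes $\mathcal H\psi=\omega^2\psi$ with $\omega>0$.

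**Theorem 3.** *In Theorem 2, let $\delta\to0$ with $v_{in}\ge v_0>0$. At the time $t_1=\ln^2|\delta|/v_{in}$, when the kink has left the junction,*
$$P/E=v_S-K(v_{in})\,\delta^2+o(\delta^2), \tag{9}$$
$$K(v)=\frac{1-v^2}{8Mv^3}\int d\nu\,\Big|\int F'(y)\,\psi(y)\,e^{i\omega y/v}dy\Big|^2 . \tag{10}$$
*For every potential, $K(v)>0$ on $0<v<1$, and $K(v)\to1/8$ as $v\to1$.*

For $r>1$ the momentum keeps decreasing after $t_1$, so Eq. (6) gives
$$\alpha_S-\alpha_f\ge\frac{K(v_{in})-o(1)}{1+v_S}\,\delta^2 . \tag{11}$$
Hence the exponent in Eq. (8) cannot be improved in any model.

For the sine-Gordon model, $\omega^2=1+k^2$ and $\psi=(k+i\tanh y)e^{iky}/(\sqrt{2\pi}\,\omega)$. Then Eq. (10) becomes an emission integral of the kind familiar from Ref. [5],
$$K_{sG}(v)=\frac{\pi(1-v^2)}{32v^5}\int_{-\infty}^{\infty}\operatorname{sech}^2\Big[\frac\pi2\Big(k+\frac{\sqrt{1+k^2}}{v}\Big)\Big]dk .$$

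*Critical velocity.* For $r>1$, setting $v_S=0$ gives $v_{cr}^2=1-1/r$ [4,7]. Below this value there is not enough energy for transmission. Theorem 2 guarantees transmission when $v_{in}^2\ge v_{cr}^2+C(r-1)^2$, so the formula is asymptotically correct for weak steps. For strong steps it is not exact.

**Theorem 4.** *There are $r_*$ and $v_*>0$, depending only on $U$, such that for $r\ge r_*$ the wave is not transmitted unless $v_S^2\ge v_*^2$.*

The Lorentz factor needed for transmission thus exceeds the predicted value $\sqrt r$ by at least the fixed factor $(1-v_*^2)^{-1/2}$.

*Quench.* Here the prediction of Ref. [7] is $v_S=v_{in}/\Omega$, with $\Omega^2=v_{in}^2+r(1-v_{in}^2)$.

**Theorem 5.** *If $(1-v_{in}^2)(r-1)^2<4r$, then*
$$-\frac{\eta}{1-v_S}\le\alpha_f-\alpha_S\le\frac{\eta}{1+v_S},\qquad \eta=\frac{(v_{in}-v_S)^2}{2v_{in}v_S}. \tag{12}$$

*Proof.* The data at $t=0$ give $E=\frac12M(1+\Omega^2)=M\Omega(1+\eta)$ and $P=M\Omega v_S$. Both are conserved afterwards. Also $m=M\Omega\sqrt{1-v_S^2}$ and $E^2-P^2=m^2+M^2\delta^2/4$. The hypothesis reads $\delta^2<4\zeta_2$, so Lemma 1 applies, and $\ln(1+s)\le s$ gives Eq. (12). ∎

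The hypothesis holds at all velocities for $3-2\sqrt2<r<3+2\sqrt2$, and at high velocity for any $r$.

*The hyperbolic Snell's law.* The law says that $\sqrt\zeta\cosh\alpha$ is preserved at a junction and $\sqrt\zeta\sinh\alpha$ at a quench. Equations (8) and (12) explain its success: the error is of second order in the change of velocity.

The optical analogy extends to the correction. As $v_{in}\to1$, the first-order reflected wave is a mirror copy of the incident profile with relative amplitude $\delta/4$ (Sec. S3). To this order the amplitude equals the Fresnel coefficient $(v_{in}-v_S)/(v_{in}+v_S)$. Reversing the momentum of an energy fraction $\delta^2/16$ produces the universal value $K=1/8$.

*Conclusion and outlook.* We have proved the hyperbolic Snell's law with model-independent error bounds, found the optimal order of its error at a junction, and shown that its critical velocity fails at large contrast. We have not proved that $X(t)/t$ converges, only that all its limit points obey the bounds. The speed of a reflected kink and explicit constants for a junction with $r>1$ also remain to be determined.

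---

# Supplemental Material

We write $v_1=v_{in}$, $v_2=v_S$, $\mu_\pm^2=U''(\varphi_\pm)$ and $L=\ln^2|\delta|$. The norm $\|\cdot\|$ is that of $L^2$ in space. The constants $c,C>0$ and those implied by $\lesssim$ depend only on $U$, $r_0$ and, in Sec. S3, $v_0$.

The energy bounds $\sup|\varphi|$, so the solution is global. Differentiating Eq. (1) in time shows that $(\varphi-F,\varphi_t)$ stays in $H^2\times H^1$. This justifies the boundary values and integrations by parts below.

## S1. Conservation laws

Let $\sigma=e-2\Theta U$. For the junction, and after the quench,
$$e_t+p_x=0,\qquad p_t+\sigma_x=-\Theta_xU . \tag{S1}$$
For any $w$,
$$e-wp=\tfrac12(\varphi_t+w\varphi_x)^2+\tfrac12(1-w^2)\varphi_x^2+\Theta U . \tag{S2}$$
If $\Theta\ge\zeta$ on an interval $I$ and $|w|<1$, the right side is at least $\sqrt{\zeta(1-w^2)}\sqrt{2U}\,|\varphi_x|$ there. Integrating and optimizing in $w$ gives a local form of the Bogomolny bound [1],
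$$(E_I+P_I)(E_I-P_I)\ge\zeta Q_I^2,\qquad Q_I=\int_I\sqrt{2U}\,|\varphi_x|\,dx . \tag{S3}$$

*Proof of Lemma 1.* Fix $m'<m$ with $2m'^2>E^2-P_\infty^2$, and a small $\epsilon>0$. At each time there is an interval $I_0$ on which $\varphi$ passes from $\varphi_-+\epsilon$ to $\varphi_+-\epsilon$ while staying between these values. Since $U$ is bounded below there, its length is at most a constant $\ell_0$. For small $\epsilon$ we have $\sqrt{\zeta_2}\,Q_{I_0}\ge m'$.

Let $I\supset I_0$ have bounded length. Since $|p|\le e$, we have $E_I\pm P_I\le E\pm P$. At late times Eq. (S3) then gives $E_I\pm P_I\ge m'^2/(E\mp P)$. Hence
$$\frac{E_I}{E}\ge\frac{m'^2}{E^2-P^2}\ge f>\frac12,\qquad \frac{m'^2}{(E-P)^2}\le\frac{E_I+P_I}{E_I-P_I}\le\frac{(E+P)^2}{m'^2}, \tag{S4}$$
with $f$ independent of time. In particular $X\in I_0$.

To follow the kink we borrow Huber's location estimator [11]. Put $T_\ell(y)=\max(-\ell,\min(y,\ell))$ and
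$$\Phi(t,Z)=\int T_\ell(x-Z)\,e\,dx .$$
At $Z=X+\ell-\ell_0$ we have $\Phi\le E[f(2\ell_0-\ell)+(1-f)\ell]$, which is negative for large $\ell$. Likewise $\Phi>0$ at $Z=X-\ell+\ell_0$.

So $\Phi$ has a zero $Z(t)$ for which $I=[Z-\ell,Z+\ell]$ contains $I_0$. This zero is unique, since $\Phi$ is non-increasing and $\Phi_Z=-E_I<0$ there. By Eq. (S1), $\Phi_t=P_I$, so $\dot Z=P_I/E_I$. Now use Eq. (S4) and $|X-Z|\le\ell$, and let $m'\to m$. ∎

## S2. Junction: non-perturbative bounds

Let $E_\pm,P_\pm$ refer to the half-lines $\pm x>0$. Define
$$A=\int^tU_0\,dt,\qquad \beta_\pm=\frac12\int^t(\varphi_x\pm\varphi_t)^2\big|_{x=0}\,dt .$$
Integrating Eq. (S1) gives
$$E_++P_+=\beta_--\zeta_2A,\qquad E_+-P_+=\zeta_2A-\beta_+, \tag{S5}$$
$$E_--P_-=M(1-v_1)+\beta_+-\zeta_1A . \tag{S6}$$
For a transmitted wave, Eq. (S3) on the right half-line gives $E^2-P_\infty^2\ge\zeta_2M^2$, and so $d\ge0$.

*Proof of Theorem 1.* For $\delta<0$, the quantity $E-v_1P$ starts at $\zeta_1M+\delta\int_{x>0}U<\zeta_1M$ and does not increase. If $\varphi(t,0)$ tended to a value $\ge\varphi_+$, Eq. (S2) with $w=v_1$ on the left half-line would give $\liminf(E-v_1P)\ge\zeta_1M$. So the wave is transmitted.

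By Eqs. (S3) and (S5), as $t\to\infty$,
$$\zeta_2M^2\le(E+P_\infty)\,\zeta_2A\le M(1+v_2)\,\zeta_2A .$$
Thus $A\ge M/(1+v_2)$. Inserting this in $P_\infty=Mv_1+(v_2^2-v_1^2)A$ gives Eq. (7). The last condition of the theorem says that the right side of Eq. (7) is at most $1-v_2$. Since $\Theta\ge\zeta_2$ everywhere, Lemma 1 applies. ∎

*Proof of Theorem 4.* If the claim fails, there is a sequence of transmitted waves with $\zeta_1\to0$ and $\zeta_2\to1$. For each of them $\limsup_tE_-\le M(1-\sqrt{\zeta_2})$ and $A\le2M/\delta$. Equation (S6) then gives $\beta_+(\infty)\to0$.

Put $u=\varphi-F(x-v_1t)$ and
$$\mathcal A^2=\int\big[u_t^2+u_x^2+(\zeta_1+\delta\mu_+^2\theta(x))u^2\big]dx .$$
While $t<0$ and $|u|\le1$, the equation for $u$ gives
$$\dot{\mathcal A}\lesssim e^{ct}+(\sqrt{\zeta_1}+e^{ct}+\mathcal A)\mathcal A .$$
Also $\|u\|\le\int^t\mathcal A\,dt$. A continuity argument yields $\mathcal A+\sup|u|\lesssim e^{ct}$ for $t\le-T$, with $T$ fixed along the sequence.

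For $x<0$ we have $(\partial_t+\partial_x)(u_t-u_x)=O(\zeta_1|u|)$. Hence $u_t-u_x=O(\zeta_1e^{ct})$ at $x=0$. Together with $\beta_+\to0$, this shows that $u_t(t,0)$ and $u_x(t,0)$ tend to zero in $L^2(t<-T)$. By the exponential bound, so does $u(t,0)$.

Let $Q=\int_T^\infty F'^2dy>0$. At $t=-T$ we obtain $\beta_-\to2Q$ and $A\to Q/2$. Equations (S5) and (S3) then require $\frac32Q\cdot\frac12Q\ge Q^2$, which is false. ∎

## S3. Perturbation theory

This section proves Theorem 3. Write $v=v_1\ge v_0$, $y=x-vt$ and $\|u\|_*=\|u\|_{H^1}+\|u_t\|$.

*Expansion.* Consider
$$u_{tt}-u_{xx}+\zeta_1U''(F(y))\,u=f \tag{S7}$$
with zero initial data. With $Du=u_t+vu_x$,
$$\frac{d}{dt}\big(\|Du\|^2+\zeta_1\langle u,\mathcal Hu\rangle\big)=2\langle f,Du\rangle .$$
The operator $\mathcal H$ is non-negative, because $F'>0$ is its zero mode. Therefore $\|Du\|\le\int^t\|f\|\,ds$ and $\|u\|\le\int^t(t-s)\|f\|\,ds$. The energy estimate for the free wave equation now gives, uniformly in $v\le1$,
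$$\|u(t)\|_*\lesssim\int^t(1+t-s)^2\,\|f(s)\|\,ds . \tag{S8}$$

The difference $u=\varphi-F(y)$ solves Eq. (S7) with
$$\|f+\delta\,\theta(x)F''\|\lesssim|\delta|\,\|u\|_*+\|u\|_*^2 .$$
The norm $\|\theta(x)F''\|$ is bounded, and it is $O(e^{ct})$ for $t<0$. Let $u_1$ solve Eq. (S7) with $f=-\theta(x)F''$. Since $|\delta|L^6\to0$, a continuity argument in Eq. (S8) gives
$$\|u\|_*\lesssim|\delta|(1+t)^3,\qquad \|u-\delta u_1\|_*\lesssim\delta^2(1+t)^9 \tag{S9}$$
for $0\le t\le t_1$. For $t<0$ the same bounds hold with the powers of $1+t$ replaced by $e^{ct}$.

Expanding $U_0$ in Eq. (5), we find
$$P(t_1)=Mv-\frac{M\delta}{2v}-\delta^2\mathcal I+O(|\delta|^3L^7),\qquad \mathcal I=\int_{\mathbb R}F''(-vt)\,u_1(t,0)\,dt .$$
Comparison with $v_2=\sqrt{v^2-\delta}$ proves Eq. (9) with
$$K=\frac{\mathcal I}{M}-\frac1{8v^3}. \tag{S10}$$
By Eq. (S8), $K$ is continuous on $[v_0,1]$.

At $v=1$, Eq. (S7) is the free wave equation. D'Alembert's formula gives $u_1=\frac14[\varphi_+-F(-t-x)]$ for $x\le0$. Hence $\mathcal I=M/4$ and $K(1)=1/8$.

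*Spectral formula.* In the variables $y$ and $\tau=t-vx$,
$$(\partial_\tau^2+\mathcal H)u_1=s,\qquad s=-\zeta_1^{-1}\theta(y+v\tau)F''(y).$$
The energy $\frac12\|\partial_\tau u_1\|^2+\frac12\langle u_1,\mathcal Hu_1\rangle-\langle s,u_1\rangle$ has derivative $-\langle s_\tau,u_1\rangle$. Its final value is therefore $v\mathcal I/\zeta_1$. This value is the sum of three parts.

1. The static response to the final source is $yF'/2\zeta_1$, since $\mathcal H(yF')=-2F''$. It contributes $-M/8\zeta_1^2$.
2. The zero mode acquires $\langle\partial_\tau u_1,F'\rangle=\int\langle s,F'\rangle d\tau=M/2v\zeta_1$. It contributes $M/8v^2\zeta_1^2$.
3. Each real mode with $\omega>0$ is a driven oscillator. It is left with the energy
$$\frac1{2\omega^2}\Big|\int\langle\psi,s_\tau\rangle e^{-i\omega\tau}d\tau\Big|^2=\frac1{2\omega^2\zeta_1^2}\Big|\int\psi F''e^{i\omega y/v}dy\Big|^2 .$$

The first two parts cancel the last term of Eq. (S10). Pairing $\psi$ with $\mathcal H(F'e^{i\omega y/v})$ gives
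$$\Big|\int\psi F''e^{i\omega y/v}dy\Big|=\frac{\omega\zeta_1}{2v}\Big|\int\psi F'e^{i\omega y/v}dy\Big| ,$$
and Eq. (10) follows.

*Positivity.* Let $\psi$ solve $\mathcal H\psi=\omega^2\psi$ with the same Cauchy data as $F'$ at $y=0$. Put $a(\omega)=\int F'\psi\,e^{i\omega y/v}dy$. For $\omega$ near the positive axis, $\psi$ grows at a smaller exponential rate than $F'$ decays. So $a$ is analytic there.

For $\omega>\max\mu_\pm$ both independent solutions occur in Eq. (10). Thus $K=0$ would force $a\equiv0$. We show instead that $a\to M$ as $\omega\to0$.

Put $b=F'\psi$, $n=F'\psi'-F''\psi$ and $\lambda=F''/F'$. Then
$$b'=2\lambda b+n,\qquad n'=-\omega^2b,\qquad (b^2+n^2/\omega^2)'=4\lambda b^2 .$$
Here $n(0)=0$, and $\lambda\to-\mu_+$ exponentially as $y\to\infty$. So $b$ is bounded on $y>0$, uniformly in $\omega$. Multiplying the first two equations by $e^{i\omega y/v}$ and integrating gives
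$$\big[2\mu_+-i\omega(v^{-1}-v)\big]\int_0^\infty b\,e^{i\omega y/v}dy=b(0)+2\int_0^\infty(\lambda+\mu_+)\,b\,e^{i\omega y/v}dy .$$
As $\omega\to0$, the right side tends to $2\mu_+\int_0^\infty F'^2dy$ by dominated convergence. The half-line $y<0$ is treated in the same way, and $a\to M$. ∎

## S4. Slow kinks

Let $W=\sqrt{2U}$ on $[\varphi_-,\varphi_+]$, continued smoothly to a neighborhood. Define
$$G(\varphi)=\int_{\varphi_-}^\varphi W,\qquad q=\varphi_x-W(\varphi),\qquad Y=\int\big[\theta(x)-G(\varphi)/M\big]dx .$$
Then
$$\tfrac12\|q\|^2=\int\big(\tfrac12\varphi_x^2+U\big)dx-M,\qquad M\dot Y=-\int W\varphi_t\,dx . \tag{S11}$$

We use the standard bound $\langle u,\mathcal Hu\rangle\ge c\|u\|_{H^1}^2$ for $u\perp F'$ (Ref. [3], Sec. 2.5). Expand the first formula of Eq. (S11) about the $L^2$-nearest translate of $F$, whose center differs from $Y$ by $O(\|u\|)$. In a fixed $H^1$ neighborhood of the translates this gives
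$$\|\varphi-F(\cdot-Y)\|_{H^1}\lesssim\|q\| . \tag{S12}$$

Now assume the hypotheses of Theorem 2 with $v_1\le1/2$. Put $V=P/M\le\max(v_1,v_2)$ and
$$\epsilon^2=\|\varphi_t+V\varphi_x\|^2+\|q\|^2,\qquad \Gamma=\frac1M\int_{-Y}^\infty F'^2dy,\qquad H=v_1^2-\delta\,\Gamma-V^2 .$$
We work as long as $\epsilon$ is small and $\epsilon<V$. Integrating Eq. (S2) with $w=V$ gives
$$\tfrac12\|\varphi_t+V\varphi_x\|^2+\tfrac12(1-V^2)\|q\|^2=H\int U+\delta\Big(\Gamma\int U-\int_{x>0}U\Big).$$
By Eq. (S12), the last bracket is $O(\epsilon\sqrt\Gamma+\epsilon^2)$. Hence $\epsilon^2\lesssim|H|+\delta^2\Gamma$.

Next, $M\dot Y=P+\int q\varphi_t\,dx$, so $\dot Y=V(1+O(\epsilon))$. Also $2U_0=(F'(-Y)+O(\epsilon))^2$. By Eq. (5) the leading terms of $dH/dY$ cancel, and
$$\Big|\frac{dH}{dY}\Big|\lesssim|\delta|\epsilon F'(-Y)+|\delta|\epsilon^2\lesssim\big(F'(-Y)+|\delta|\big)|H|+\delta^2F'(-Y)+|\delta|^3\Gamma .$$
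Initially $H=0$, and both $F'(-Y)$ and $\Gamma$ decay exponentially as $Y\to-\infty$. Gronwall's inequality gives $|H|\lesssim\delta^2$ for $Y\le L$.

Thus $\epsilon\lesssim|\delta|$ and $V^2\ge\min(v_1^2,v_2^2)-C\delta^2$, so the working assumptions persist for small $c_0$. For slow kinks we let $t_1$ be the time at which $Y=L$. Using Sec. S3 for $v_1>1/2$, we obtain in all cases
$$v_2\,|Mv_2-P(t_1)|\lesssim\delta^2 . \tag{S13}$$
If $\delta<0$, then $P$ is non-decreasing, and $d\lesssim\delta^2/v_2$ follows.

## S5. Long times in the denser medium

Let $\delta>0$, so that $\delta<\zeta_2\le r_0\zeta_1$. Put $h=\varphi-\varphi_-$ and
$$N(t)=v_2(Mv_2-P)+\delta^2,\qquad \dot N=v_2\,\delta\,U_0\ge0 .$$
We must show that $N\lesssim\delta^2$ for all $t\ge t_1$.

We work on the maximal interval where Eq. (S12) applies, $Y\ge L/2$ and $N\le B\delta^2$. Set $R=\Lambda/\sqrt\delta$. The large constants $\Lambda$ and $B$ and the small constant $c_0$ are chosen in this order. The implied constants in the next four steps do not depend on them.

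*Coercivity.* By Eq. (S12), $\|h\|_{H^1(x<Y/2)}^2\lesssim\|q\|^2+e^{-cY}$. Integrate $\frac12q^2=\frac12\varphi_x^2+U-G_x$ against the weight that equals 1 for $x<0$ and falls linearly to 0 at $x=Y/2$. Since $|G|\lesssim h^2$,
$$\int_{x<0}U\le\tfrac12\|q\|^2+\frac CY\big(\|q\|^2+e^{-cY}\big).$$
Therefore
$$S\equiv\tfrac12\zeta_2\|q\|^2-\delta\int_{x<0}U+\delta^2\ge\tfrac14\zeta_1\|q\|^2+\tfrac12\delta^2 .$$

For any function $\chi$ with $-\frac12\le\chi\le1$, Eq. (S2) with $w=v_2\chi$ gives
$$N_\chi\equiv N+v_2\int(1-\chi)p=\tfrac12\|\varphi_t+v_2\chi\varphi_x\|^2+\tfrac12v_2^2\int(1-\chi^2)\varphi_x^2+S .$$
The case $\chi=1$ yields
$$\|\varphi_t+v_2\varphi_x\|^2+\zeta_1\|q\|^2+\int_{x<Y/2}(e-v_2p)+\delta^2\lesssim N . \tag{S14}$$
Since $(1-\chi)^2\le3(1-\chi^2)$, we also have
$$N\le6N_\chi . \tag{S15}$$

By Eq. (S14), $\|q\|^2\lesssim B\delta$, so the field stays in the neighborhood where Eq. (S12) holds. By Eq. (S11), $\dot Y=v_2+O(\sqrt N)$, which lies between $v_2/2$ and $3v_2/2$. Only the bound on $N$ remains to be improved.

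*Energy behind the kink.* We claim that
$$E_b\equiv\int_{x<Y/4}e\,dx\lesssim N\,(1+L^7/Y). \tag{S16}$$
For $v_1\le1/2$ this follows from Eq. (S14), because $e\le2(e-v_2p)$.

For $v_1>1/2$ put $\mathcal D=\int(Y/2-x)_+\,e\,dx$. Then
$$\dot{\mathcal D}\le\int_{x<Y/2}(v_2e-p)\le\int_{x<Y/2}(e-v_2p)\lesssim N .$$
The energy in $x<-t-s$ does not increase with $t$. By Eq. (S9) it is $O(e^{-cs})$ at $t=\max(t_0,-s/4)$. Together with Eq. (S9) at $t_1$, this gives $\mathcal D(t_1)\lesssim\delta^2L^7$. Since $N$ is non-decreasing, $\mathcal D\lesssim\delta^2L^7+NY$. The inequality $E_b\le4\mathcal D/Y$ proves the claim.

*The range $Y\le R$.* We have
$$U_0\lesssim h(t,0)^2\le2\int_{x<0}|hh_x|\lesssim E_b/\sqrt{\zeta_1} .$$
Hence $dN/dY\lesssim\sqrt\delta\,N(1+L^7/Y)$. It follows that $N\le Ce^{C\Lambda}\delta^2$ up to $Y=R$.

*The range $Y\ge R$.* Here $E_b\lesssim N$. We use a virial functional of the type in Ref. [12], with a weight chosen to reverse the sign of the force at the junction. Let
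$$g(x)=\frac5{4R}\begin{cases}e^{5x/R},&x<0,\\ e^{-x/R},&x>0,\end{cases}\qquad \kappa(x)=\int_x^\infty g .$$
Then $\kappa(0)=5/4$ and $0<\kappa<3/2$. Let $0\le\rho\le1$ be a smooth function of $x/Y$, equal to 1 for $x<Y/8$ and to 0 for $x>Y/4$. Define
$$J=\int\rho^2\big(\kappa p+\tfrac12g\,hh_t\big)dx,\qquad z=\sqrt g\,\rho h .$$

Without the cutoff, Eqs. (1) and (S1) would give
$$\dot J=-\int\big(gh_x^2+\tfrac12g'hh_x\big)+\int g\,\Theta\big(U-\tfrac12hU'\big)-\tfrac54\delta\,U_0 .$$
Away from the origin $g''=g'^2/g$, and at the origin $g'$ jumps by $-15/2R^2$. So the first integral equals $\|(\sqrt g\,h)_x\|^2-15\,h(t,0)^2/8R^2$. In the second, $|U-\frac12hU'|\lesssim|h|^3$.

The terms produced by inserting $\rho$ are supported in $Y/8<x<Y/4$. There $|\rho_t|+|\rho_x|\lesssim1/R$, $\ \kappa+Rg+R^2|g'|\lesssim e^{-Y/8R}$, and $h^2/R^2\lesssim e$. We obtain
$$\frac{d}{dt}(P-J)\ge\Big[\frac\delta4U_0-\frac{15\,h(t,0)^2}{8R^2}\Big]+\Big[\|z_x\|^2-C\zeta_1\int g|\rho h|^3\Big]-\frac CRe^{-Y/8R}N . \tag{S17}$$

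The first bracket is non-negative for large $\Lambda$. For the second we use
$$\int g|\rho h|^3dx\lesssim R^{3/2}\,\|\rho h\|\,\|z_x\|^2, \tag{S18}$$
which is proved below. Since $\zeta_1R^{3/2}\|\rho h\|\lesssim R^{3/2}\sqrt N\le\Lambda^{3/2}B^{1/2}\delta^{1/4}$, the second bracket is non-negative for small $c_0$.

Now put $\mathcal F=N+v_2J$ and $\chi=1-\rho^2\kappa$. Then
$$|\mathcal F-N_\chi|\lesssim\frac{E_b}{R\sqrt{\zeta_1}}\lesssim\frac N\Lambda .$$
By Eq. (S15), $N/12\le\mathcal F\lesssim N$ for large $\Lambda$. Equation (S17) becomes
$$\frac{d\mathcal F}{dY}\le\frac CR\,e^{-Y/8R}\,\mathcal F .$$
The coefficient has a bounded integral over $Y\ge R$. Hence $N\le C'e^{C\Lambda}\delta^2$ throughout. Choosing $B=2C'e^{C\Lambda}$ shows that the maximal interval is infinite.

*Proof of Eq. (S18).* After rescaling each half-line, it suffices to show for $y>0$ and $z=e^{-y/2}u$ that
$$\mathcal J\equiv\int_0^\infty e^{-y}|u|^3dy\lesssim\|u\|\,\|z_y\|^2 .$$
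Write $\mathcal J=\int e^{y/2}|z|^3dy$ and integrate by parts, as in Ref. [12]. This gives $\mathcal J\le6\|uz\|\,\|z_y\|$.

On each interval $[j,j+1]$,
$$\sup z^2\le2\int z^2+2\int z_y^2,\qquad \int u^2\int z^2\le e^{-j}\|u\|\int|u|^3 ,$$
the second bound by Hölder's inequality. Summing over $j$ gives $\|uz\|^2\lesssim\|u\|\mathcal J+\|u\|^2\|z_y\|^2$. Inserting this in the bound for $\mathcal J$ and solving the quadratic inequality proves the claim.

*End of the proof of Theorem 2.* For $\delta>0$ the field stays close to $F(x-Y)$ with $Y\to\infty$. So the wave is transmitted, and the hypothesis on $\Theta$ in Lemma 1 holds. For $\delta<0$ both facts were shown in Sec. S2.

In either case $0\le d\lesssim\delta^2/v_2$. Since $|\delta|\le c_0v_2$ and $|\delta|\le2r_0(1-v_2)$, the deficit $d$ is a small fraction of both $v_2$ and $1-v_2$. Therefore Eq. (6) holds and gives $0\le v_2-v_f\lesssim d$. Equation (8) follows. ∎

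## References

1. E. B. Bogomolny, Sov. J. Nucl. Phys. **24**, 449 (1976).
2. D. B. Henry, J. F. Perez, and W. F. Wreszinski, Commun. Math. Phys. **85**, 351 (1982).
3. M. Kowalczyk, Y. Martel, C. Muñoz, and H. Van Den Bosch, *A sufficient condition for asymptotic stability of kinks in general (1+1)-scalar field models*, arXiv:2008.01276.
4. M. B. Fogel, S. E. Trullinger, A. R. Bishop, and J. A. Krumhansl, Phys. Rev. B **15**, 1578 (1977).
5. Y. S. Kivshar and B. A. Malomed, Rev. Mod. Phys. **61**, 763 (1989).
6. A. Benabdallah, J. G. Caputo, and N. Flytzanis, *The window Josephson junction: a coupled linear nonlinear system*, arXiv:cond-mat/0106063.
7. M. Lizunova and O. Gamayun, *Solitary wave propagation in media with step-like inhomogeneities*, arXiv:2010.03385.
8. C. Muñoz, arXiv:1002.1295, arXiv:1009.4905, and arXiv:1202.5807.
9. G. Chen, Y. Li, and Z. Yang, *Asymptotic stability of moving kinks with an internal mode*, arXiv:2611.13279.
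10. C. S. Morawetz, Proc. R. Soc. A **306**, 291 (1968).
11. P. J. Huber, Ann. Math. Statist. **35**, 73 (1964).
12. M. Kowalczyk, Y. Martel, and C. Muñoz, *Soliton dynamics for the 1D NLKG equation with symmetry and in the absence of internal modes*, arXiv:1903.12460.
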